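\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\uu}{\mathfrak{u}}
\newcommand{\B}{\{0,1\}}
\newcommand{\T}{\{0,\uu,1\}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\gates}{\mathrm{gates}}
\newcommand{\df}{\mathrm{d}f}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\down}[1]{\lfloor #1\rfloor}

\title{A Short Proof of the Unateness Criterion\\ for Hazard-Free Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns the \emph{hazard-derivative} lower bound on the size of
hazard-free formulas.

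London Arazi and Shpilka (ICALP 2025) proved that the bound is exact for a
non-constant Boolean function if and only if the function is unate. Their proof
analyzes the communication matrix of a Karchmer--Wigderson game. We give a short,
self-contained proof that uses neither games nor prime implicants. After a change
of signs, a substitution due to Jukna turns a hazard-free formula into a monotone
formula for the derivative by erasing its negated leaves. The bound can therefore
be exact only when there is nothing to erase.

We also answer their question about circuits. The criterion remains true when only
AND and OR gates are counted. When negations are counted too, the bound is exact
precisely for monotone functions.
\end{abstract}

\section{Introduction}

A circuit has a \emph{hazard} when its output is unstable even though its stable
inputs already determine the answer. Huffman \cite{Huf57} showed that hazards can
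always be avoided. The cost of avoiding them became a subject of complexity theory
with the work of Ikenmeyer et al.\ \cite{IKL19}, who tied it to monotone
complexity.

The standard model is Kleene's three-valued logic \cite{Kle52}, in which $\uu$
stands for an unstable value. Order the values as $0<\uu<1$. Then $\land$ is the
minimum, $\lor$ is the maximum, and $\neg$ exchanges $0$ and $1$ and fixes $\uu$.
In this way every De Morgan circuit can be evaluated on $\T^n$.

\begin{definition}[Hazard-free computation]
A \emph{resolution} of $p\in\T^n$ is a Boolean vector that agrees with $p$ wherever
$p_i\neq\uu$. For $f:\B^n\to\B$, put $\tilde f(p)=b$ if $f$ equals $b\in\B$ on all
resolutions of $p$, and $\tilde f(p)=\uu$ if there is no such $b$. A circuit or
formula for $f$ is \emph{hazard-free} if it computes $\tilde f$ on $\T^n$.
\end{definition}

\begin{definition}[Hazard-derivative \cite{IKL19}]\label{def:der}
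For $x,y\in\B^n$, let $x+\uu y$ be $x$ with $\uu$ written in the coordinates where
$y_i=1$. The \emph{hazard-derivative} $\df(x;y)\in\B$ equals $1$ exactly when
$\tilde f(x+\uu y)=\uu$, that is, when $f(x\oplus z)\neq f(x)$ for some Boolean
$z\le y$.
\end{definition}

The function $\df(x;\cdot)$ is monotone. Write $\size_F^{\uu}$ and $\size_F^+$ for
the least number of leaves in a hazard-free formula and in a monotone formula,
respectively. The \emph{hazard-derivative bound} \cite[Theorem 4.9]{IKL19}, in its
version for formulas, says that
\[
  \size_F^+(\df(x;\cdot))\le\size_F^{\uu}(f)\qquad\text{for every }x\in\B^n.
\]

\subsection{The unateness criterion}

The bound is exact for monotone functions \cite{IKL19}. Ikenmeyer, Komarath and
Saurabh \cite{IKS23} showed that it is far from exact for the multiplexer. London
Arazi and Shpilka \cite{LS25} then determined all cases of equality.

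\begin{definition}[Unate function]
A Boolean function is \emph{unate in a variable} if it is non-decreasing in that
variable or non-increasing in it. It is \emph{unate} if it is unate in every
variable.
\end{definition}

\begin{theorem}[Unateness criterion \cite{LS25}]\label{thm:main}
A non-constant function $f:\B^n\to\B$ is unate if and only if
$\size_F^+(\df(x;\cdot))=\size_F^{\uu}(f)$ for some $x\in\B^n$.
\end{theorem}

The only earlier proof we know is the one in \cite{LS25}. It passes to the
hazard-free version \cite{IKS23} of the Karchmer--Wigderson game \cite{KW90},
played on prime implicants and prime implicates. It relates these to the prime
implicants and implicates of the derivative, and embeds the matrix of the
derivative's game in that of $f$. For non-unate $f$, it then finds in every protocol
a rectangle that misses the embedded matrix. The same paper asks whether the
criterion holds for circuits \cite[Section 7]{LS25}.

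\subsection{Our results}

\paragraph{A direct proof of the criterion.}
We prove Theorem~\ref{thm:main} from the definitions, by counting negated leaves.
The only tool is that rounding $\uu$ up or down commutes with $\land$ and $\lor$.
The proof also shows at which points $x$ equality holds, and it yields a sharp
additive gap for non-unate functions (Remark~\ref{rem:gap}).

The closest earlier work is that of Jukna \cite[Theorem 1]{Juk21}. Using formal
DNFs, he proved that replacing the negated inputs of a hazard-free circuit for $g$
by $1$ gives a circuit for the upward closure of $g$. He deduced that optimal
hazard-free circuits for monotone functions are monotone. The substitution we use
is his. What we add is the observation that, after a change of signs, it settles
the case of equality for \emph{every} function. We also verify it in one line by
rounding. Rounding is itself a familiar device: the two roundings are the two wires
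of the dual-rail simulation used in \cite{IKL19}. A change of signs is suggested
for the easy direction (unate implies equality) in a remark in
\cite[Section 4]{LS25}.

\paragraph{Circuits.}
Let $\gates^{\uu}$ and $\gates^+$ be the least number of $\land$ and $\lor$ gates in
a hazard-free circuit and in a monotone circuit. Let $\size_C^{\uu}$ and $\size_C^+$
be the measures of \cite{LS25}, which count all vertices and edges, including those
of negation gates. Negations may occur anywhere in a circuit. The answer to the
question of \cite{LS25} depends on whether they are counted.

\begin{theorem}[The criterion for circuits]\label{thm:circ}
Let $f:\B^n\to\B$ be non-constant.
\begin{enumerate}
\item $f$ is unate if and only if $\gates^+(\df(x;\cdot))=\gates^{\uu}(f)$ for some
$x$.
\item $f$ is monotone if and only if $\size_C^+(\df(x;\cdot))=\size_C^{\uu}(f)$ for
some $x$.
\end{enumerate}
\end{theorem}

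\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the rounding lemma, and Section~\ref{sec:main}
proves Theorem~\ref{thm:main}. These two sections form the entire proof, and they
invoke no outside result. Section~\ref{sec:circ} proves Theorem~\ref{thm:circ}, and
Section~\ref{sec:open} lists two questions.

\section{Preliminaries}\label{sec:prelim}

As in \cite{LS25}, circuits are built from variables, binary $\land$ and $\lor$
gates, and $\neg$ gates. A formula is a circuit whose graph is a tree. A circuit is
monotone if it has no $\neg$ gate. De Morgan's laws hold on $\T$, so the negations
of a formula can be moved to its leaves without changing its ternary function or
its number of leaves.

For $p\in\T^n$, let $\down{p}$ and $\up{p}$ be obtained by changing every $\uu$ to
$0$ and to $1$, respectively. They are the smallest and the largest resolution of
$p$.

\begin{lemma}[Rounding]\label{lem:round}
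Every monotone circuit $H$ satisfies $\down{H(p)}=H(\down{p})$ and
$\up{H(p)}=H(\up{p})$ for all ternary $p$. In particular, $H$ is hazard-free.
\end{lemma}

\begin{proof}
Both roundings are non-decreasing maps on $0<\uu<1$, so they commute with minimum
and maximum, and hence with $H$. Thus $H(p)=1$ if and only if $H(\down{p})=1$. By
monotonicity, this means that $H$ is $1$ on all resolutions of $p$. In the same way,
$H(p)=0$ if and only if $H(\up{p})=0$, which means that $H$ is $0$ on all
resolutions of $p$.
\end{proof}

The last assertion of the lemma is well known \cite[Lemma 4.2]{IKL19}.

\section{Exactness of the hazard-derivative bound}\label{sec:main}

We begin with the derivative at $\bar 0$. If $g(\bar 0)=0$, then by
Definition~\ref{def:der} this derivative is the \emph{upward closure}
\[
  g^{\uparrow}(y):=\bigvee_{z\le y}g(z).
\]

\begin{proposition}[Erasing the negated leaves]\label{prop:main}
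Let $g:\B^n\to\B$ be non-constant with $g(\bar 0)=0$. Then
$\size_F^+(g^{\uparrow})\le\size_F^{\uu}(g)$, with equality if and only if $g$ is
monotone.
\end{proposition}

\begin{proof}
Take a smallest hazard-free formula for $g$, with its negations at the leaves.
Write it as $H(z,\neg z)$, where $H$ is a monotone formula in $2n$ variables. Given
$y\in\B^n$, let $p=\bar 0+\uu y$. Then $\up{p}=y$ and $\up{\neg p}=\bar 1$, and the
resolutions of $p$ are the vectors $z\le y$. By Lemma~\ref{lem:round},
\[
  H(y,\bar 1)=\up{H(p,\neg p)}=\up{\tilde g(p)}=g^{\uparrow}(y).
\]
So replacing every negated leaf by $1$ gives a monotone formula for $g^{\uparrow}$.
Since $g^{\uparrow}(\bar 0)=0$, the rules $1\land G=G$ and $1\lor G=1$ remove all
of these constants. This proves the inequality, and shows that it is strict if there
was a negated leaf. If $g$ is not monotone, there must have been one.

If $g$ is monotone, then $g^{\uparrow}=g$. A monotone formula for $g$ is hazard-free
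by Lemma~\ref{lem:round}, so the reverse inequality holds as well.
\end{proof}

The theorem follows by moving $x$ to the origin.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $x\in\B^n$, define
\[
  f_x(z):=f(x\oplus z)\oplus f(x).
\]
Then $f_x(\bar 0)=0$, and $\df(x;\cdot)=f_x^{\uparrow}$ by
Definition~\ref{def:der}. The functions $f$ and $f_x$ differ only by negations of
inputs and possibly of the output. Such negations preserve hazard-freeness and the
number of leaves, so $\size_F^{\uu}(f_x)=\size_F^{\uu}(f)$.
Proposition~\ref{prop:main} now gives
\[
  \size_F^+(\df(x;\cdot))=\size_F^{\uu}(f)
  \quad\Longleftrightarrow\quad f_x\text{ is monotone}.
\]
If some $f_x$ is monotone, then $f$ is unate, because negating inputs or the output
preserves unateness. Conversely, let $f$ be unate. Set $x_i=0$ if $f$ is
non-decreasing in the $i$-th variable, and $x_i=1$ otherwise. Then $f(x\oplus z)$
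is monotone in $z$ and non-constant, so $f(x)=0$ and $f_x$ is monotone.
\end{proof}

\begin{remark}[An additive gap]\label{rem:gap}
Suppose that $f$ fails to be unate in $k$ of its variables. Each of them occurs
negated in any formula for $f_x$ with negations at the leaves. So at least $k$
leaves are erased, and
\[
  \size_F^{\uu}(f)\ge\size_F^+(\df(x;\cdot))+k\qquad\text{for every }x.
\]
This is sharp. For $n\ge2$, the formula $\bigwedge_i z_i\lor\bigwedge_i\neg z_i$ is
hazard-free and has $2n$ leaves. The function it computes is unate in no variable,
and its derivative at $\bar 0$ is the OR of $n$ variables.
\end{remark}

\section{The criterion for circuits}\label{sec:circ}

Moving the negations of a circuit to its inputs may double its size, which is too
costly for an exact statement. We use instead the gate-by-gate construction of
\cite{IKL19}, and keep track of the gates that disappear.

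\begin{proof}[Proof of Theorem~\ref{thm:circ}]
Fix $x$ and a hazard-free circuit $C$ for $f$. To each node $v$ of $C$ we attach a
monotone function $v'$ such that, for all $y\in\B^n$,
\begin{equation}\label{eq:inv}
  v(x+\uu y)=
  \begin{cases}
    v(x), & \text{if } v'(y)=0,\\
    \uu,  & \text{if } v'(y)=1.
  \end{cases}
\end{equation}
For the $i$-th input take $v'=y_i$, and for $v=\neg a$ take $v'=a'$. For a binary
gate $v$ with inputs $a$ and $b$, let $c=0$ if $v$ is an $\land$ gate and $c=1$ if
it is an $\lor$ gate. Take
\[
  v'=
  \begin{cases}
    a'\land b', & \text{if } a(x)=b(x)=c,\\
    a'\lor b',  & \text{if } a(x)=b(x)=\neg c,\\
    a',         & \text{if } a(x)=c \text{ and } b(x)=\neg c,\\
    b',         & \text{if } a(x)=\neg c \text{ and } b(x)=c.
  \end{cases}
\]
The gate outputs $c$ if some input is $c$, outputs $\neg c$ if both inputs are
$\neg c$, and outputs $\uu$ otherwise. Hence \eqref{eq:inv} follows by induction.
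Call a binary gate \emph{mixed} if $a(x)\neq b(x)$.

Since $C$ is hazard-free, these rules define a monotone circuit for $\df(x;\cdot)$.
It arises from $C$ by bypassing and deleting all negation gates and all mixed gates,
and relabeling the other nodes. Thus the hazard-derivative bound holds for both
measures.

\smallskip
\emph{Part 1.} Suppose that equality holds at $x$, and let $C$ have the fewest
binary gates. Then $C$ has no mixed gate. We claim that every node satisfies
\[
  v(x\oplus y)=v(x)\oplus v'(y)\qquad\text{for all }y\in\B^n.
\]
This is clear at the inputs and is preserved by negations. If $a(x)=b(x)=0$, then
$v'$ uses the same operation as $v$, and the claim carries over from $a$ and $b$.
If $a(x)=b(x)=1$, then $v'$ uses the dual operation, and the claim carries over by
De Morgan's laws. At the output, the claim says that $f_x=\df(x;\cdot)$. So $f_x$ is
monotone and $f$ is unate.

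Conversely, if $f$ is unate, choose $x$ with $f_x$ monotone, so that
$\df(x;\cdot)=f_x$. A monotone circuit for $f_x$ is hazard-free by
Lemma~\ref{lem:round}. Adding negations turns it into a hazard-free circuit for $f$
with the same number of binary gates. Hence equality holds.

\smallskip
\emph{Part 2.} Suppose that equality holds at $x$, and let $C$ have the smallest
size. Then $C$ has no negation gate, so $f$ is monotone. Conversely, if $f$ is
monotone, then $\df(\bar 0;\cdot)=f$, and Lemma~\ref{lem:round} gives equality.
\end{proof}

\section{Open problems}\label{sec:open}

The criterion concerns exact size, and one example shows its limits. The non-unate
function $(z_1\oplus z_2)\lor z_3\lor\dots\lor z_n$ has the hazard-free formula
\[
  (z_1\land\neg z_2)\lor(\neg z_1\land z_2)\lor z_3\lor\dots\lor z_n
\]
with $n+2$ leaves, and its derivative at $\bar 0$ is the OR of $n$ variables. So the
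ratio between the two sides of the bound can tend to $1$ for non-unate functions.

\begin{question}
Which families of functions have a hazard-derivative bound that is tight up to a
constant factor?
\end{question}

For $n=5$, both this function and that derivative have depth $3$, if negations are
not counted. So unateness is not the criterion for depth.

\begin{question}
For which functions does the hazard-free depth equal the monotone depth of some
hazard-derivative?
\end{question}

\begin{thebibliography}{IKL+19}

\bibitem[Huf57]{Huf57}
D.~A. Huffman.
The design and use of hazard-free switching networks.
\emph{J. ACM} 4(1):47--62, 1957.

\bibitem[IKL+19]{IKL19}
C.~Ikenmeyer, B.~Komarath, C.~Lenzen, V.~Lysikov, A.~Mokhov, and K.~Sreenivasaiah.
On the complexity of hazard-free circuits.
\emph{J. ACM} 66(4), Article 25, 2019. arXiv:1711.01904.

\bibitem[IKS23]{IKS23}
C.~Ikenmeyer, B.~Komarath, and N.~Saurabh.
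Karchmer--Wigderson games for hazard-free computation.
In \emph{ITCS 2023}. arXiv:2107.05128.

\bibitem[Juk21]{Juk21}
S.~Jukna.
Notes on hazard-free circuits.
\emph{SIAM J. Discrete Math.} 35(2):770--787, 2021.
Theorem numbers refer to arXiv:2012.10976.

\bibitem[KW90]{KW90}
M.~Karchmer and A.~Wigderson.
Monotone circuits for connectivity require super-logarithmic depth.
\emph{SIAM J. Discrete Math.} 3(2):255--265, 1990.

\bibitem[Kle52]{Kle52}
S.~C. Kleene.
\emph{Introduction to Metamathematics}.
North-Holland, 1952.

\bibitem[LS25]{LS25}
L.~London Arazi and A.~Shpilka.
On the complexity of hazard-free formulas.
In \emph{ICALP 2025}, LIPIcs 334, Article 115.
Section numbers refer to the full version, arXiv:2411.09026.

\end{thebibliography}

\end{document}
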